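\documentclass[11pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\floor}[1]{\lfloor #1 \rfloor}

\begin{document}

\title{Counting triangular edges with a matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gruslys and Letzter determined, for large $n$, the least number of edges lying in triangles in a graph with $n$ vertices and $e$ edges. We give a proof of their theorem that takes less than a page and works for every $n$. By examining the case of equality we also describe the extremal graphs, which settles a conjecture of F\"uredi and Maleki in full.
\end{abstract}

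\section{Introduction}\label{sec:intro}

By Mantel's theorem \cite{mantel}, a triangle appears in every $n$-vertex graph with more than $n^2/4$ edges. The number of triangles that a given number of edges forces has been studied by Rademacher and Erd\H{o}s (see \cite{erdos}), Lov\'asz and Simonovits \cite{ls}, Razborov \cite{razborov}, and Liu, Pikhurko and Staden \cite{lps}, among others.

One may count instead the \emph{triangular} edges, those that lie in at least one triangle. Erd\H{o}s, Faudree and Rousseau \cite{efr} showed that $\floor{n^2/4}+1$ edges force $2\floor{n/2}+1$ triangular ones, and that this is sharp. For larger numbers of edges the relevant examples are as follows. Let $A,B,C$ be disjoint, possibly empty, sets of sizes $a,b,c$. The graph $G(a,b,c)$ has vertex set $A\cup B\cup C$, and its edges are the pairs inside $A$ and the pairs with one vertex in $B$ and the other in $A\cup C$. It has $\binom a2+b(a+c)$ edges, and none of the $bc$ edges between $B$ and $C$ is triangular. F\"uredi and Maleki \cite{fm} predicted that every extremal graph arises from one of these by deleting a few edges.

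\begin{conj}[F\"uredi and Maleki \cite{fm}]\label{conj:fm}
Let $n^2/4<e\le\binom n2$, and let $G$ have as few triangular edges as possible among graphs with $n$ vertices and $e$ edges. Then $G$ is a spanning subgraph of some $G(a,b,c)$ with $a\ge2$, the non-triangular edges of $G$ are exactly the $bc$ pairs between $B$ and $C$, and $A\cup B$ spans more than $\binom{a-1}{2}+ab$ edges of $G$.
\end{conj}

In particular, the conjectured minimum is
\[
g(n,e)=\min\Big\{e-bc \;:\; a+b+c=n,\ \binom a2+b(a+c)\ge e\Big\},
\]
where $a,b,c$ range over the non-negative integers. F\"uredi and Maleki proved the lower bound $g(n,e)-3n/2$ by symmetrising weighted graphs. Gruslys and Letzter \cite{gl} removed the error term for large $n$. Their result reads as follows, where $|G|$, $e(G)$ and $t(G)$ are the numbers of vertices, edges and \emph{non-triangular} edges of $G$.

\begin{thm}[Gruslys and Letzter \cite{gl}]\label{thm:gl}
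If $|G|$ is sufficiently large, then some $H=G(a,b,c)$ has $|H|=|G|$, $e(H)\ge e(G)$ and $t(H)\ge t(G)$.
\end{thm}

Their proof, the only one we know of, builds on the symmetrisation method and gives separate stability arguments for three ranges of $e(G)$. It leaves open both the case of small $n$ and the description of the extremal graphs. Our main result is Theorem~\ref{thm:gl} with no condition on the order, proved by a direct count.

\begin{thm}\label{thm:main}
For every graph $G$ there are non-negative integers $a,b,c$ such that $H=G(a,b,c)$ has $|H|=|G|$, $e(H)\ge e(G)$ and $t(H)\ge t(G)$.
\end{thm}

The count is tight enough to identify the extremal graphs as well.

\begin{thm}\label{thm:extremal}
Conjecture~\ref{conj:fm} holds for all $n$ and $e$, and the minimum number of triangular edges is $g(n,e)$.
\end{thm}

The ingredients of the proof are familiar. Counting the edges that meet an edge lying in no triangle is the usual inductive proof of Mantel's theorem, and augmenting paths are the standard way to enlarge a matching (see Berge \cite{berge}). The closest argument we know is due to Puleo \cite{puleo}, who counts missing edges along a maximal matching in a set that contains at most one edge of each triangle, in work on a conjecture of Erd\H{o}s, Gallai and Tuza. Counting edges against a maximum packing is also the method of Allen, B\"ottcher, Hladk\'y and Piguet \cite{abhp}. What we add is the choice of $a,b,c$ described in the next section. No result from any of these papers is needed.

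\subsection{Structure of the paper}

Section~\ref{sec:overview} explains the idea, and Section~\ref{sec:tools} fixes the notation. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Theorem~\ref{thm:extremal} is deduced in Section~\ref{sec:extremal}, which may be skipped by a reader interested only in Theorem~\ref{thm:gl}. Section~\ref{sec:conclusion} contains some final remarks.

\section{Overview}\label{sec:overview}

Suppose that we are handed $G(a,b,c)$, with $a\ge2$ and $b>c$, and wish to recover its parameters. A largest matching of non-triangular edges has $c$ edges. Deleting its vertices leaves a graph whose largest independent set has size $b-c$. Both quantities make sense in an arbitrary graph $G$, and we use them to \emph{define} $c$ and $b$.

A large matching or a large independent set forces many edges to be missing, which bounds $e(G)$. On the other hand, if both are small then there is little room for non-triangular edges, which bounds $t(G)$. The two bounds turn out to be exactly $\binom a2+b(a+c)$ and $bc$. Since the parameters are integers from the start, we avoid the rounding that causes the error term in \cite{fm}.

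\section{Tools}\label{sec:tools}

Graphs are finite and simple. We call $v$ a \emph{non-triangular neighbour} of $u$ if $uv$ is a non-triangular edge. Our only tool is a restatement of the definition.

\begin{obs}\label{obs:basic}
No vertex is adjacent to both ends of a non-triangular edge. In particular, the non-triangular neighbours of any vertex form an independent set.
\end{obs}

\section{Proof of the main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=\{x_1y_1,\dots,x_cy_c\}$ be a largest matching consisting of non-triangular edges of $G$ (possibly $c=0$). Let $W$ be the set of its $2c$ vertices and let $R=V(G)\setminus W$. Denote by $m$ the size of a largest independent set in $G[R]$ (so $m=0$ if $R$ is empty), and put
\[
b=c+m,\qquad a=|R|-m,\qquad H=G(a,b,c).
\]
Then $|H|=|R|+2c=|G|$. In each of the next two claims we count separately the edges inside $W$, between $W$ and $R$, and inside $R$.

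\begin{claim}\label{claim:edges}
$e(G)\le\binom a2+b(a+c)$.
\end{claim}

\begin{proof}
By Observation~\ref{obs:basic}, every vertex has at most one neighbour in each pair $\{x_i,y_i\}$. So any two edges of $M$ are joined by at most two edges, and $W$ spans at most $c+2\binom c2=c^2$ edges. For the same reason there are at most $c|R|=c(a+m)$ edges between $W$ and $R$. Finally, $R$ contains an independent set of size $m$, so it spans at most $\binom{a+m}2-\binom m2=\binom a2+am$ edges. Hence
\begin{equation}\label{eq:edges}
e(G)\le c^2+c(a+m)+\binom a2+am=\binom a2+b(a+c).
\end{equation}
\end{proof}

\begin{claim}\label{claim:nontriangular}
$t(G)\le bc$.
\end{claim}

\begin{proof}
We have just seen that $W$ spans at most $c^2$ edges. By the choice of $M$, no non-triangular edge lies inside $R$.

Suppose that $x_i$ and $y_i$ both have non-triangular neighbours in $R$, say $u$ and $v$ respectively. Then $u\ne v$ by Observation~\ref{obs:basic}, so replacing $x_iy_i$ by $ux_i$ and $y_iv$ enlarges $M$, a contradiction. Thus the non-triangular edges between $\{x_i,y_i\}$ and $R$ all meet $\{x_i,y_i\}$ in the same vertex. By Observation~\ref{obs:basic} their ends in $R$ form an independent set, so there are at most $m$ of them. Summing over $i$ gives
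\begin{equation}\label{eq:nontriangular}
t(G)\le c^2+cm=bc.
\end{equation}
\end{proof}

As $e(H)=\binom a2+b(a+c)$ and $t(H)\ge bc$, the two claims prove the theorem.
\end{proof}

\section{Extremal graphs}\label{sec:extremal}

In this section we show that an extremal graph attains equality in \eqref{eq:nontriangular} and comes close to equality in \eqref{eq:edges}, and that this determines its structure.

\begin{proof}[Proof of Theorem~\ref{thm:extremal}]
Let $G$ maximise $t(G)$ among graphs with $n$ vertices and $e>n^2/4$ edges, and define $M,W,R,m,a,b,c$ and $H$ as in Section~\ref{sec:main}. If $a\le1$ then \eqref{eq:edges} gives $e\le b(n-b)\le n^2/4$. So $a\ge2$, and therefore $R$ is non-empty and $b\ge m\ge1$.

\begin{claim}\label{claim:compare}
If $G(a',b',c')$ has $n$ vertices and at least $e$ edges, then $t(G)\ge b'c'$.
\end{claim}

\begin{proof}
Since $b'c'\le n^2/4<e$, we can delete edges of $G(a',b',c')$ until exactly $e$ remain, while keeping the $b'c'$ edges between its second and third parts. These edges are still non-triangular, so the claim follows from the choice of $G$.
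\end{proof}

Claims~\ref{claim:edges}, \ref{claim:nontriangular} and \ref{claim:compare} show that $t(G)=bc$, and that $(a,b,c)$ attains the minimum in the definition of $g(n,e)$. Thus $G$ has exactly $g(n,e)$ triangular edges. Moreover, as $b(c+1)>t(G)$, Claim~\ref{claim:compare} shows that $G(a-1,b,c+1)$ has fewer than $e$ edges, that is,
\begin{equation}\label{eq:few-missing}
e-bc>\binom{a-1}2+ab.
\end{equation}

If $c=0$, we let $B$ be a largest independent set of $G$, and take $A=V(G)\setminus B$ and $C=\emptyset$. Since $t(G)=0$ and \eqref{eq:few-missing} holds, this partition is as required.

From now on let $c\ge1$. Then $(b+1)c>t(G)$, so $G(a-1,b+1,c)$ also has fewer than $e$ edges. This gives
\begin{equation}\label{eq:slack}
e>\binom{a-1}2+(b+1)(a+c-1)=e(H)-m.
\end{equation}

Equality in \eqref{eq:nontriangular} has two consequences. First, any two edges of $M$ are joined by exactly two edges, both non-triangular. Second, for each $i$, one end of $x_iy_i$ has exactly $m$ non-triangular neighbours in $R$. We may assume that this end is $x_i$, and we denote the set of these neighbours by $I_i$. Note that $I_i$ is a largest independent set in $G[R]$.

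\begin{claim}\label{claim:bipartite}
For all $i$ and $j$, the pair $x_iy_j$ is a non-triangular edge.
\end{claim}

\begin{proof}
We may assume that $i\ne j$. The two edges joining $\{x_i,y_i\}$ to $\{x_j,y_j\}$ are disjoint by Observation~\ref{obs:basic}, so if the claim fails then they are $x_ix_j$ and $y_iy_j$. Choose $u\in I_i$ and $v\in I_j$. As $x_ix_j$ is non-triangular, $u\ne v$. Replacing $x_iy_i$ and $x_jy_j$ by $ux_i$, $y_iy_j$ and $x_jv$ enlarges $M$, a contradiction.
\end{proof}

\begin{claim}\label{claim:neighbours}
The vertex $x_i$ has no neighbour in $R\setminus I_i$.
\end{claim}

\begin{proof}
By the maximality of $I_i$, each $v\in R\setminus I_i$ is adjacent to some $u\in I_i$. The edge $ux_i$ is non-triangular, so $v$ is not adjacent to $x_i$.
\end{proof}

\begin{claim}\label{claim:equal}
$I_1=\dots=I_c$.
\end{claim}

\begin{proof}
Suppose that $v\in I_j\setminus I_i$. By Claim~\ref{claim:neighbours}, $v$ is not adjacent to $x_i$. Nor is it adjacent to $y_i$, since by Claim~\ref{claim:bipartite} both $v$ and $y_i$ are non-triangular neighbours of $x_j$. Hence there are at most $c|R|-1$ edges between $W$ and $R$. Furthermore, besides the $\binom m2$ pairs inside $I_i$, the graph $G[R]$ misses the $m-1$ pairs $vw$ with $w\in I_j\setminus\{v\}$. The bound \eqref{eq:edges} therefore improves by $1+(m-1)$ to $e\le e(H)-m$, contradicting \eqref{eq:slack}.
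\end{proof}

Now let
\[
A=R\setminus I_1,\qquad B=\{y_1,\dots,y_c\}\cup I_1,\qquad C=\{x_1,\dots,x_c\}.
\]
These sets partition $V(G)$ and have sizes $a,b,c$. By Claims~\ref{claim:bipartite} and \ref{claim:equal}, every pair between $B$ and $C$ is a non-triangular edge, and there are no other such edges because $t(G)=bc$. By Observation~\ref{obs:basic}, $B$ and $C$ are independent, and by Claims~\ref{claim:neighbours} and \ref{claim:equal} no edge joins $A$ to $C$. So $G$ is a spanning subgraph of $G(a,b,c)$ with these parts. Finally, $A\cup B$ spans $e-bc$ edges, which is more than $\binom{a-1}2+ab$ by \eqref{eq:few-missing}.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The proof of Theorem~\ref{thm:main} does not use Mantel's theorem, and in fact contains it: for triangle-free $G$, Claim~\ref{claim:nontriangular} gives $e(G)=t(G)\le bc\le|G|^2/4$.

Gruslys and Letzter \cite{gl} also raised the corresponding question for larger cliques.

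\begin{prob}
For $r\ge4$, determine the least number of edges lying in a copy of $K_r$ in a graph with $n$ vertices and $e$ edges.
\end{prob}

Our argument does not answer it. The ends of an edge that lies in no $K_r$ may have many common neighbours, so Observation~\ref{obs:basic} is no longer available. It would be interesting to know whether some other maximum packing can take the place of the matching $M$.

\begin{thebibliography}{99}

\bibitem{abhp}
P.~Allen, J.~B\"ottcher, J.~Hladk\'y and D.~Piguet, \emph{A density Corr\'adi--Hajnal theorem}, Canad. J. Math. \textbf{67} (2015), 721--758; arXiv:1403.3837.

\bibitem{berge}
C.~Berge, \emph{Two theorems in graph theory}, Proc. Nat. Acad. Sci. U.S.A. \textbf{43} (1957), 842--844.

\bibitem{erdos}
P.~Erd\H{o}s, \emph{On a theorem of Rademacher--Tur\'an}, Illinois J. Math. \textbf{6} (1962), 122--127.

\bibitem{efr}
P.~Erd\H{o}s, R.~J. Faudree and C.~C. Rousseau, \emph{Extremal problems involving vertices and edges on odd cycles}, Discrete Math. \textbf{101} (1992), 23--31.

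\bibitem{fm}
Z.~F\"uredi and Z.~Maleki, \emph{The minimum number of triangular edges and a symmetrization method for multiple graphs}, Combin. Probab. Comput. \textbf{26} (2017), 525--535; arXiv:1411.0771.

\bibitem{gl}
V.~Gruslys and S.~Letzter, \emph{Minimizing the number of triangular edges}, Combin. Probab. Comput. \textbf{27} (2018), 580--622; arXiv:1605.00528.

\bibitem{lps}
H.~Liu, O.~Pikhurko and K.~Staden, \emph{The exact minimum number of triangles in graphs with given order and size}, Forum Math. Pi \textbf{8} (2020), e8.

\bibitem{ls}
L.~Lov\'asz and M.~Simonovits, \emph{On the number of complete subgraphs of a graph II}, Studies in Pure Mathematics, Birkh\"auser, 1983, 459--495.

\bibitem{mantel}
W.~Mantel, \emph{Problem 28}, Wiskundige Opgaven \textbf{10} (1907), 60--61.

\bibitem{puleo}
G.~J. Puleo, \emph{On a conjecture of Erd\H{o}s, Gallai, and Tuza}, J. Graph Theory \textbf{80} (2015), 12--17; arXiv:1311.5332.

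\bibitem{razborov}
A.~A. Razborov, \emph{On the minimal density of triangles in graphs}, Combin. Probab. Comput. \textbf{17} (2008), 603--618.

\end{thebibliography}

\end{document}
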